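\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\im}{im}

\title{Degree bounds defining components of two-row Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flags preserved by a nilpotent matrix with two Jordan blocks form a
two-row Springer fiber, whose irreducible components are labeled by
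noncrossing matchings. Sabando-Alvarez and Precup attached a polynomial ideal
to each matching. They proved that this ideal is invariant under the Borel
subgroup and cuts out the corresponding component.

We give a short proof of their theorem for all two-row shapes. When each column
of a matrix is read as a pair of polynomials in one variable, the ideal
expresses upper bounds on the degrees of these polynomials and of their
$2\times2$ determinants. Invariance holds because the bounds are monotone, and
Cramer's rule turns the bounds into Fung's description of the component.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Springer fibers link the geometry of flag varieties with the representations of
symmetric groups and the combinatorics of tableaux. This paper is about explicit
equations for their irreducible components in the case of two Jordan blocks.

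Let $B\subseteq GL_n(\C)$ be the group of invertible upper triangular matrices.
The projection $\pi\colon GL_n(\C)\to GL_n(\C)/B$ takes a matrix to the flag
$V_\bullet$ in which $V_k$ is spanned by the first $k$ columns. Fix
$1\le\ell\le\lfloor n/2\rfloor$, and let $N$ be the nilpotent matrix with Jordan
chains
\[
e_{n-\ell}\mapsto\cdots\mapsto e_1\mapsto0,
\qquad
e_n\mapsto\cdots\mapsto e_{n-\ell+1}\mapsto0 .
\]
Its Springer fiber $\cB_N$ consists of the flags with $NV_k\subseteq V_{k-1}$
for all $k$. It has one irreducible component $\cB_\sigma$ for each standard
tableau $\sigma$ of shape $(n-\ell,\ell)$ \cite{Spaltenstein,Vargas}.

For Schubert varieties, Fulton \cite{Fulton} gave equations in the entries of a
matrix, and Knutson and Miller \cite{KM} used them to explain the combinatorics
of Schubert polynomials. With this model in mind, Sabando-Alvarez and Precup
introduced an ideal $\cI_\sigma$ in the coordinate ring
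$\C[\bz]=\C[z_{x,k}\mid 1\le x,k\le n]$ of the space of matrices. We recall its
definition in Section~\ref{sec:ideal}. Writing $\cV(\cI_\sigma)$ for its
vanishing set, their main result \cite[Theorem 1]{SP} is the following.

\begin{maintheorem}[Sabando-Alvarez--Precup]\label{thm:main}
For every standard tableau $\sigma$ of shape $(n-\ell,\ell)$, right
multiplication by $B$ preserves the ideal $\cI_\sigma$, and
\[
\cV(\cI_\sigma)\cap GL_n(\C)=\pi^{-1}(\cB_\sigma).
\]
\end{maintheorem}

Computations with these ideals led them to two conjectural formulas for the
cohomology class of $\cB_\sigma$. Spink and Tewari \cite{ST} have since proved
both formulas, starting instead from a presentation of the cohomology ring of
$\cB_\sigma$. The only proof of Theorem~\ref{thm:main} that we know of is the
original one. It reduces to rectangular tableaux, derives rank bounds from sums
of minors by inverting an incidence matrix, and then reaches Fung's description
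of $\cB_\sigma$ \cite{Fung,SW} by an induction over the matching. For the
opposite containment it evaluates the generators on a dense cell described by
Goldwasser, Nadeem, Sun and Tymoczko.

Our proof rests on a different reading of the generators. Record the $k$-th
column of the matrix $(z_{x,k})$ by two polynomials in a new variable $u$, one
for each Jordan block, and form their determinants:
\begin{equation}\label{eq:fg}
f_k=\sum_{x=1}^{n-\ell}z_{x,k}\,u^x,\qquad
g_k=\sum_{x=1}^{\ell}z_{n-\ell+x,k}\,u^x,\qquad
\Delta_{p,q}=f_pg_q-f_qg_p .
\end{equation}
The linear generators of $\cI_\sigma$ bound the degrees of $f_k$ and $g_k$.
Modulo these, the quadratic generators are the top coefficients of the
$\Delta_{p,q}$, and for $p<q$ they say that
\[
\deg\Delta_{p,q}\le q-\#\{\text{cups of the matching with both endpoints in }
\{p+1,\dots,q\}\}.
\]
The right side is weakly increasing in $p$ and $q$, which gives $B$-invariance.
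Cramer's rule converts each bound into an inclusion $N^mV_q\subseteq V_p$, and
conversely, which gives both containments.

Beyond the definition of $\cI_\sigma$, we use nothing from \cite{SP}. We quote
two results: the elementary divisor theorem, and Fung's description of
$\cB_\sigma$, on which the original proof also relies. The device of viewing
$N$-stable subspaces as lattices over a power series ring is classical. It goes
back to Lusztig \cite{Lusztig} and underlies the work of Cautis and Kamnitzer
\cite{CK} in the two-block case; for lattices of rank two see
\cite[Chapter II]{Serre}. Conditions on all the subquotients $V_q/V_p$, like
those in Lemma~\ref{lem:intervals}, appear in work of van Leeuwen \cite{vL} and
Fresse \cite{Fresse}. What we add is the identification of $\cI_\sigma$ with
degree bounds (Proposition~\ref{prop:degrees}) and the proof that results.

Section~\ref{sec:background} fixes notation and states Fung's result.
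Section~\ref{sec:lemmas} contains two lemmas on matchings and one on lattices.
In Section~\ref{sec:ideal} we recall the ideal $\cI_\sigma$ and rewrite it in
terms of degrees. The two assertions of Theorem~\ref{thm:main} are proved in
Sections~\ref{sec:invariance} and~\ref{sec:vanishing}.

\section{Notation and Background}\label{sec:background}

Throughout, $[k]=\{1,\dots,k\}$ and $\sigma$ is a standard tableau of shape
$(n-\ell,\ell)$, with increasing rows and columns. All degrees are taken with
respect to $u$, and $\deg0=-\infty$.

\subsection{Noncrossing matchings}
The tableau $\sigma$ determines a noncrossing matching $\cC(\sigma)$ on $[n]$.
It has $\ell$ \emph{cups} $(i<j)$, whose right endpoints are the entries of the
bottom row. The $n-2\ell$ unmatched vertices are called \emph{rays}. Cups do not
cross each other, and no cup passes over a ray. The \emph{size} of a cup is
$\delta(i<j)=(j-i+1)/2$, the number of cups contained in $\{i,\dots,j\}$. We
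write $\alpha(i<j)$ for the number of cups $(i'<j')$ with $i'<i<j<j'$.

For $0\le k\le n$, put
\[
S(k)=\#\{\text{cups }(i<j)\mid i\le k\},\qquad
r(k)=\#\{\text{rays in }[k]\},\qquad
T(k)=S(k)+r(k).
\]
Thus $T(k)$ counts the top-row entries in $[k]$. All three functions are weakly
increasing.

\subsection{Components of two-row Springer fibers}
The following is \cite[Theorem 5.2]{Fung}, in the formulation of
\cite[Proposition 7]{SW}. Components are labeled as in \cite{SP}.

\begin{prop}[Fung]\label{prop:Fung}
A flag $V_\bullet\in\cB_N$ belongs to $\cB_\sigma$ if and only if it satisfies
\begin{enumerate}
\item the \emph{cup conditions}: $N^{\delta(i<j)}V_j=V_{i-1}$ for every cup
$(i<j)$, and
\item the \emph{ray conditions}: $V_i=N^{-S(i)}(\im N^{n-\ell-r(i)})$ for every
ray $i$.
\end{enumerate}
\end{prop}

Since $n-\ell-r(i)\ge\ell$, the image in (2) is spanned by $e_1,\dots,e_{r(i)}$.
The condition at the ray $i$ therefore reads $V_i=E_i$, where
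\[
E_k:=\C\{e_1,\dots,e_{T(k)}\}\oplus\C\{e_{n-\ell+1},\dots,e_{n-\ell+S(k)}\}
\qquad(0\le k\le n).
\]

\section{Preliminary Lemmas}\label{sec:lemmas}

\subsection{Lemmas on noncrossing matchings}
For $0\le p\le q\le n$, define
\[
d(p,q)=q-\#\{\text{cups }(i<j)\mid p<i<j\le q\},\qquad
h(p,q)=\#\{\text{cups }(i<j)\mid i\le p,\ q<j\}.
\]
Note that $d(p,p)=p$ and $d(0,q)=T(q)$.

\begin{lemma}\label{lem:d}
The function $d$ is weakly increasing in each argument, and
\begin{equation}\label{eq:d}
d(p,q)=T(q)+S(p)-h(p,q).
\end{equation}
\end{lemma}

\begin{proof}
Increasing $p$ cannot add a cup to $\{p+1,\dots,q\}$, and increasing $q$ by one
adds at most one. This proves monotonicity. Both $d(p,q)-d(0,q)$ and
$S(p)-h(p,q)$ count the cups $(i<j)$ with $i\le p$ and $j\le q$, which proves
\eqref{eq:d}.
\end{proof}

\begin{lemma}\label{lem:intervals}
A flag $V_\bullet$ lies in $\cB_N$ and satisfies the cup conditions if and only
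if
\begin{equation}\label{eq:inclusions}
N^{d(p,q)-p}\,V_q\subseteq V_p\qquad\text{for all }0\le p\le q\le n.
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{eq:inclusions}. The pairs $(k-1,k)$ give $V_\bullet\in\cB_N$. For
a cup $(i<j)$ of size $\delta$, the pair $(i-1,j)$ gives
$N^\delta V_j\subseteq V_{i-1}$. This is an equality because
$\dim N^\delta V_j\ge j-2\delta=i-1$.

For the converse, fix $p$ and use induction on $q$, the case $q=p$ being
trivial. Suppose that $q$ is the right endpoint of a cup $(i<q)$ with $i>p$, of
size $\delta$. Since cups do not cross, $d(p,q)=d(p,i-1)+\delta$, and we apply
the induction hypothesis to $N^\delta V_q=V_{i-1}$. In every other case
$d(p,q)=d(p,q-1)+1$, and we apply it to $NV_q\subseteq V_{q-1}$.
\end{proof}

\subsection{A linear algebra lemma on lattices}
Let $F=\C((u^{-1}))$ be the field of Laurent series in $u^{-1}$. The degree of a
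nonzero series is the largest exponent of $u$ that occurs in it. The series of
degree at most $0$ form the discrete valuation ring $\cO=\C[[u^{-1}]]$. By a
\emph{lattice} we mean a finitely generated $\cO$-submodule of $F^2$ that
contains $\cO^2$.

\begin{lemma}\label{lem:Cramer}
Let $L$ be a lattice and let $p=\dim_\C L/\cO^2$.
\begin{enumerate}
\item There are $w_1,w_2\in L$ with $\deg\det(w_1,w_2)=p$.
\item A vector $w\in F^2$ lies in $L$ if and only if $\deg\det(v,w)\le p$ for
all $v\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the elementary divisor theorem, there are a basis $y_1,y_2$ of $\cO^2$ and
integers $m_1,m_2\ge0$ such that $w_1=u^{m_1}y_1$ and $w_2=u^{m_2}y_2$ form a
basis of $L$. Then $p=m_1+m_2$, and $\det(y_1,y_2)$ is a unit of $\cO$. This
gives (1). By Cramer's rule,
\[
w=\frac{\det(w,w_2)}{\det(w_1,w_2)}\,w_1+\frac{\det(w_1,w)}{\det(w_1,w_2)}\,w_2 .
\]
So $w\in L$ exactly when $\det(w_1,w)$ and $\det(w_2,w)$ have degree at most
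$p$. As $w_1$ and $w_2$ generate $L$ over $\cO$, this gives (2).
\end{proof}

\section{The ideal \texorpdfstring{$\cI_\sigma$}{I}}\label{sec:ideal}

\subsection{Definition}
The ideal is defined in \cite[Section 4]{SP} in two steps.

\begin{definition}\label{def:rect}
Suppose $n=2\ell$. Then $\cI_\sigma$ is generated by the variables $z_{x,k}$ and
$z_{\ell+x,k}$ with $k\in[n]$ and $S(k)<x\le\ell$, together with the quadrics
\[
\sum_{s=0}^{\alpha}
\begin{vmatrix}
z_{S(p)-\alpha+s,\,p}&z_{S(q)-\alpha+s,\,q}\\
z_{\ell+S(p)-s,\,p}&z_{\ell+S(q)-s,\,q}
\end{vmatrix},
\]
where $(i<j)$ is a cup, $\alpha=\alpha(i<j)$, and $i\le p<q<j$.
\end{definition}

For a general shape, cut $[n]$ into consecutive \emph{blocks}. A block is either
a single ray or the interval $\{t+1,\dots,t+2m\}$ spanned by an outermost cup. A
block of the second kind carries the matching of a tableau of shape $(m,m)$, and
it splits into a first and a second half of $m$ vertices each. Let $\tau$ be the
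permutation for which $\tau(1)<\dots<\tau(n-\ell)$ are the rays and first-half
vertices, and $\tau(n-\ell+1)<\dots<\tau(n)$ are the second-half vertices.

\begin{definition}\label{def:general}
For each block $\{t+1,\dots,t+2m\}$, take the ideal that
Definition~\ref{def:rect} assigns to its tableau and shift it by
$z_{x,k}\mapsto z_{t+x,t+k}$. Let $\cK$ be generated by the $z_{x,k}$ for which
$x$ lies in a later block than $k$. Then $\cI_\sigma$ is the image of the sum of
$\cK$ and the shifted ideals under $z_{x,k}\mapsto z_{\tau^{-1}(x),k}$.
\end{definition}

Carrying out these substitutions gives a single list of generators for all
shapes. For $n=2\ell$ it is the list in Definition~\ref{def:rect}.

\begin{lemma}\label{lem:generators}
The ideal $\cI_\sigma$ is generated by the variables
\begin{equation}\label{eq:linear}
z_{x,k}\quad(T(k)<x\le n-\ell),\qquad z_{n-\ell+x,k}\quad(S(k)<x\le\ell)
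\end{equation}
for $k\in[n]$, together with the quadrics
\begin{equation}\label{eq:quadric}
\sum_{s=0}^{\alpha}
\begin{vmatrix}
z_{T(p)-\alpha+s,\,p}&z_{T(q)-\alpha+s,\,q}\\
z_{n-\ell+S(p)-s,\,p}&z_{n-\ell+S(q)-s,\,q}
\end{vmatrix},
\end{equation}
where $(i<j)$ is a cup, $\alpha=\alpha(i<j)$, and $i\le p<q<j$.
\end{lemma}

\begin{proof}
If $t$ is $0$ or the end of a block, then $[t]$ contains $S(t)$ second-half
vertices and $T(t)$ others. Hence
$\tau^{-1}([t])=[T(t)]\cup\{n-\ell+1,\dots,n-\ell+S(t)\}$.

Let $k$ lie in the block $\{t+1,\dots,t'\}$. In column $k$, the ideal $\cK$
contributes the variables \eqref{eq:linear} with $T(t')$ and $S(t')$ in place of
$T(k)$ and $S(k)$. If the block is a ray, then $k=t'$ and these are all the
required generators. Otherwise $t'=t+2m$. For $x\in[m]$, the two substitutions
send row $x$ of the block to row $T(t)+x$, and row $m+x$ to row
$n-\ell+S(t)+x$. The block's own function $S$ takes the value
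$S(k)-S(t)=T(k)-T(t)$ at $k-t$, and the numbers $\alpha(i<j)$ are the same in
the block as in $\cC(\sigma)$. So the generators of the block's ideal become the
remaining variables \eqref{eq:linear} in its columns and the quadrics
\eqref{eq:quadric} for its cups.
\end{proof}

\subsection{The generators as degree bounds}
Recall the polynomials $f_k,g_k,\Delta_{p,q}\in\C[\bz][u]$ from \eqref{eq:fg}.
The \emph{equations} of a bound $\deg\varphi\le m$ are the coefficients of
$u^{m+1},u^{m+2},\dots$ in $\varphi$.

\begin{prop}\label{prop:degrees}
The ideal $\cI_\sigma$ is generated by the equations of the bounds
\begin{equation}\label{eq:bounds}
\deg f_k\le T(k),\qquad \deg g_k\le S(k),\qquad \deg\Delta_{p,q}\le d(p,q),
\end{equation}
where $k\in[n]$ and $1\le p<q\le n$.
\end{prop}

\begin{proof}
The equations of the first two families of bounds are the variables
\eqref{eq:linear}, so we work modulo these variables. Fix $p<q$ and put
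$D=T(q)+S(p)$. Since $T(p)+S(q)=D-(r(q)-r(p))\le D$, we have
$\deg\Delta_{p,q}\le D$.

Let $(i<j)$ be a cup with $i\le p<q<j$ and let $\alpha=\alpha(i<j)$, so that
$\alpha<S(p)$. No ray lies under this cup, and hence $T(p)+S(q)=D$. The
coefficient of $u^{D-\alpha}$ in $f_pg_q$ is therefore
\[
\sum_{s=0}^{\alpha}z_{T(p)-\alpha+s,\,p}\;z_{n-\ell+S(q)-s,\,q},
\]
and the same holds with $p$ and $q$ exchanged. Thus \eqref{eq:quadric} is the
coefficient of $u^{D-\alpha}$ in $\Delta_{p,q}$.

There are $h(p,q)$ such cups. They are nested, and any cup above one of them is
again one of them, so $\alpha$ runs through $0,1,\dots,h(p,q)-1$. The quadrics
in columns $p$ and $q$ are consequently the equations of
$\deg\Delta_{p,q}\le D-h(p,q)$. By \eqref{eq:d}, the right side is $d(p,q)$.
\end{proof}

\begin{ex}
Let $n=6$, with cups $(1<6)$, $(2<5)$ and $(3<4)$. Then $d(2,3)=3$, and modulo
\eqref{eq:linear},
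\[
\Delta_{2,3}=(z_{2,2}z_{6,3}-z_{3,3}z_{5,2})\,u^5
+(z_{1,2}z_{6,3}-z_{2,3}z_{5,2}+z_{2,2}z_{5,3}-z_{3,3}z_{4,2})\,u^4
+\text{lower terms}.
\]
The two displayed coefficients are the quadrics in columns $2$ and $3$ attached
to $(1<6)$ and $(2<5)$.
\end{ex}

\section{\texorpdfstring{$B$-invariance of $\cI_\sigma$}{B-invariance of I}}
\label{sec:invariance}

\begin{prop}\label{prop:invariance}
Right multiplication by $B$ preserves $\cI_\sigma$.
\end{prop}

\begin{proof}
Right multiplication by $b\in B$ makes the substitutions
\[
f_k\mapsto\sum_{k'\le k}b_{k',k}\,f_{k'},\qquad
g_k\mapsto\sum_{k'\le k}b_{k',k}\,g_{k'},\qquad
\Delta_{p,q}\mapsto\sum_{p'\le p,\ q'\le q}b_{p',p}\,b_{q',q}\,\Delta_{p',q'} .
\]
Let $p<q$. Each nonzero $\Delta_{p',q'}$ in the last sum equals
$\pm\Delta_{p'',q''}$, where $p''=\min(p',q')\le p$ and $q''=\max(p',q')\le q$.
The bounds \eqref{eq:bounds} hold in $(\C[\bz]/\cI_\sigma)[u]$, and $T$, $S$ and
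$d$ are weakly increasing. So in this ring the three sums have degrees at most
$T(k)$, $S(k)$ and $d(p,q)$. By Proposition~\ref{prop:degrees}, $b$ maps
$\cI_\sigma$ into itself. The same is true of $b^{-1}$.
\end{proof}

\section{The vanishing set of \texorpdfstring{$\cI_\sigma$}{I}}
\label{sec:vanishing}

Fix $A\in GL_n(\C)$, with columns $v_1,\dots,v_n$ and flag $V_\bullet=\pi(A)$.
In this section $f_k$, $g_k$ and $\Delta_{p,q}$ are evaluated at $A$. Regard
$\C^n$ as a subspace of $F^2$ by setting $e_x=(u^x,0)$ for $x\in[n-\ell]$ and
$e_{n-\ell+x}=(0,u^x)$ for $x\in[\ell]$. Then $v_k=(f_k,g_k)$ and
$\Delta_{p,q}=\det(v_p,v_q)$. Moreover,
\begin{equation}\label{eq:model}
\C^n\cap\cO^2=0\qquad\text{and}\qquad
u^{-1}v\equiv Nv\pmod{\cO^2}\quad\text{for }v\in\C^n.
\end{equation}

\subsection{Degree bounds and inclusions}
We first treat the bounds \eqref{eq:bounds} with $S(k)$ relaxed to $T(k)$. When
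there are no rays, this changes nothing.

\begin{prop}\label{prop:key}
The flag $V_\bullet$ satisfies \eqref{eq:inclusions} if and only if
\begin{equation}\label{eq:weak}
\deg f_k\le T(k),\qquad \deg g_k\le T(k),\qquad \deg\Delta_{p,q}\le d(p,q)
\end{equation}
for all $k\in[n]$ and $1\le p<q\le n$.
\end{prop}

\begin{proof}
For $0\le p\le n$, let $L_p$ be the lattice generated by $(1,0)$, $(0,1)$ and
$v_1,\dots,v_p$. The determinants of $v_k$ with $(1,0)$ and $(0,1)$ are, up to
sign, $g_k$ and $f_k$, and $T(k)=d(0,k)$. Since $\det$ is alternating and
$\cO$-bilinear and $d$ is weakly increasing, \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:lattice}
\deg\det(v,w)\le d(p,q)\qquad
\text{for all }0\le p\le q\le n,\ v\in L_p,\ w\in L_q.
\end{equation}

Each of \eqref{eq:lattice} and \eqref{eq:inclusions} implies that
$L_p=\cO^2\oplus V_p$ for all $p$. Indeed, \eqref{eq:lattice} with $q=p$ gives
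$\dim L_p/\cO^2\le p$ by Lemma~\ref{lem:Cramer}(1), while the $p$-dimensional
space $V_p$ embeds in $L_p/\cO^2$. If instead \eqref{eq:inclusions} holds, then
$V_p$ is $N$-stable by Lemma~\ref{lem:intervals}, so $\cO^2\oplus V_p$ is
already an $\cO$-module by \eqref{eq:model}.

We may therefore assume that $L_p=\cO^2\oplus V_p$ for all $p$. Fix $p\le q$ and
put $m=d(p,q)-p\ge0$. By Lemma~\ref{lem:Cramer}(2), applied to $L_p$ and the
vectors $u^{-m}w$, the bound \eqref{eq:lattice} holds for this pair exactly when
$u^{-m}L_q\subseteq L_p$. By \eqref{eq:model}, this says $N^mV_q\subseteq V_p$.
\end{proof}

\subsection{The two containments}
It remains to match the sharper bounds $\deg g_k\le S(k)$ with the ray
conditions. If $i$ is a ray or $i=0$, then $h(i,k)=0$ for all $k\ge i$. Applying
\eqref{eq:d} to the pairs $(i,i)$ and $(i,k)$ gives
\begin{equation}\label{eq:ray}
i=T(i)+S(i)=\dim E_i\qquad\text{and}\qquad d(i,k)-i=T(k)-T(i).
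\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Invariance is Proposition~\ref{prop:invariance}. By
Proposition~\ref{prop:degrees}, we must show that $A$ satisfies
\eqref{eq:bounds} if and only if $V_\bullet\in\cB_\sigma$.

Suppose that $A$ satisfies \eqref{eq:bounds}. Since $S\le T$, it satisfies
\eqref{eq:weak}. By Proposition~\ref{prop:key} and Lemma~\ref{lem:intervals},
the flag $V_\bullet$ lies in $\cB_N$ and satisfies the cup conditions. At a ray
$i$, the bounds on $f_k$ and $g_k$ for $k\le i$ give $V_i\subseteq E_i$, and the
dimensions agree by \eqref{eq:ray}. Hence $V_\bullet\in\cB_\sigma$ by
Proposition~\ref{prop:Fung}.

Conversely, suppose that $V_\bullet\in\cB_\sigma$. Proposition~\ref{prop:Fung}
and Lemma~\ref{lem:intervals} give \eqref{eq:inclusions}, so \eqref{eq:weak}
holds by Proposition~\ref{prop:key}. Only the bound $\deg g_k\le S(k)$ is left.
Let $i$ be the last ray in $[k]$, or $i=0$ if there is none. Then $V_i=E_i$ and
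$r(k)=r(i)$, so \eqref{eq:ray} gives $d(i,k)-i=S(k)-S(i)$. By
\eqref{eq:inclusions},
\[
N^{S(k)-S(i)}v_k\in E_i .
\]
The second coordinate of a vector in $\cO^2\oplus E_i$ has degree at most
$S(i)$. By \eqref{eq:model}, this applies to $u^{-(S(k)-S(i))}v_k$, and so
$\deg g_k\le S(k)$.
\end{proof}

\end{document}
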